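\documentclass[10pt,journal]{IEEEtran}
\usepackage{amssymb,amsmath}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\P}{\boldsymbol{P}}
\renewcommand{\H}{\boldsymbol{H}}
\newcommand{\W}{\boldsymbol{W}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\V}{\boldsymbol{V}}
\newcommand{\Y}{\boldsymbol{Y}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\ann}{\boldsymbol{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\Cwf}{C_{\mathrm{wf}}}
\newcommand{\Rwf}{R_{\mathrm{wf}}}

\begin{document}
\title{Waterfilling Theorems for Linear Time-Varying Channels of Arbitrary Spread at Arbitrary Signal-to-Noise Ratio}
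\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Waterfilling in the time--frequency plane is the customary approximation to the capacity of a linear time-varying (LTV) channel with white Gaussian noise. Its known justifications are not uniform in the signal-to-noise ratio (SNR). We prove a waterfilling theorem for every Hilbert--Schmidt filter of finite delay--Doppler spread $\Delta$, underspread or overspread, and for every input energy. For each $\epsilon\in(0,1]$, the capacity and the waterfilling integral agree up to a factor $\e^{\epsilon}$ in rate and a factor $\e^{K(\epsilon+\Delta/\epsilon)}$ in energy, where $K$ is an absolute constant. The error per signal dimension is therefore at most of order $\sqrt{\Delta(1+\ln\SNR)}$. A two-path channel shows that this trade-off is optimal, up to the constant, when $\epsilon$ is below a fixed multiple of $\min\{1,\Delta\}$. The rate distortion function of a nonstationary Gaussian source is characterized in the same way by reverse waterfilling on the modulus of its Wigner--Ville spectrum. Both theorems follow from a nonasymptotic Szeg\H{o} theorem, which is proved by shifting the filter in complex time and frequency.
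\end{abstract}
\begin{IEEEkeywords}
Channel capacity, linear time-varying (LTV) channel, nonstationary source, overspread channel, rate distortion function, Szeg\H{o} theorem, Weyl symbol.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{S}{hannon} \cite{Shannon} and Gallager \cite{Gallager} showed that the capacity of a time-invariant Gaussian channel can be read off its transfer function by waterfilling. Berger \cite{Berger} gave the dual formula for stationary Gaussian sources. Mobile channels are time-varying \cite{Bello}, and it is a long-standing aim to describe their capacity by the time-varying transfer function in the same manner \cite{Barbarossa}, \cite{Farrell}. The obstacle is that time shifts and frequency shifts do not commute, so the values of that function are not the singular values of the filter.

We consider Hilbert--Schmidt (HS) operators $\P$ on $L^2(\R)$. For $\mu=(\tau,\nu)$ let $(\W_\mu f)(t)=\e^{-\i\tau\nu/2}\e^{\i\nu t}f(t-\tau)$. The operator $\P$ and its Weyl symbol $p$, the time--frequency transfer function, are given in terms of the spreading function $\hat p\in L^2(\R^2)$ by
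\begin{equation}\label{weyl}
 \P=\int\hat p(\mu)\W_\mu\,\d\mu,\qquad p(z)=\int\hat p(\mu)\e^{\i[\mu,z]}\,\d\mu .
\end{equation}
Here $z=(t,\omega)$ and $[\mu,z]=\nu t-\tau\omega$. The plane always carries the measure $\d z=\d t\,\d\omega/2\pi$, so that unit area corresponds to one signal dimension.
\begin{definition}
The filter $\P$ has \emph{spread at most} $\Delta>0$ if $\hat p$ vanishes outside an axis-parallel rectangle of measure $\Delta$.
\end{definition}
Thus $\Delta$ is the delay spread in seconds times the Doppler spread in hertz. Filters with $\Delta\ll1$ are called underspread and can be approximately diagonalized \cite{Kozek}. Those with $\Delta>1$ are called overspread.

Farrell and Strohmer \cite{Farrell} used approximate diagonalization to estimate eigenvalues and mutual information by samples of the transfer function. Jung \cite{Jung} studied Szeg\H{o} asymptotics for symbols that are periodic in time. Hammerich \cite{Ham}, whose setting we adopt, proved waterfilling theorems for the symbols $p(z/r)$, with $p$ a Schwartz function, as $r\to\infty$ at bounded energy per dimension. He also asked how large $r$ must be for the formulas to be useful. None of these results is uniform in the noise level. An additive or distributional approximation of the eigenvalues does not control the very small ones, and at high SNR these carry information too.

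The main result of this paper is that the capacity $C(S)$ at input energy $S$ and the waterfilling integral $\Cwf(S)$ always satisfy
\begin{equation}\label{intro}
 \e^{-\epsilon}\Cwf(\e^{-\eta}S)\le C(S)\le\e^{\epsilon}\Cwf(\e^{\eta}S)
\end{equation}
with $\eta=K(\epsilon+\Delta/\epsilon)$, for every $\epsilon\in(0,1]$ and an absolute constant $K$ (Theorem~\ref{WFT1}). No limit is taken, and the filter enters the error only through its spread. The error per dimension is thus $O(\sqrt{\Delta(1+\ln\SNR)})$. It tends to zero for underspread channels as long as $\Delta\ln\SNR\to0$. For any fixed spread, however large, it is negligible against the capacity when the rate per dimension is high. Theorem~\ref{sharp} shows that the term $\Delta/\epsilon$ cannot be improved, and that waterfilling can fail when $\ln\SNR$ is of order $1/\Delta$. Theorem~\ref{WFT2} is the counterpart of \eqref{intro} for sources.

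The difficult part is the lower bound on $C$. We replace $p(z)$ by $p(z+\i y)$, which changes the logarithm of the effective SNR by only $O(\sqrt\Delta\,|y|)$. A maximum principle then selects a shift $y$ for which the filter maps most Gaussian pulses almost to Gaussian pulses. This is enough to bound products of singular values from below.

Several ingredients come from elsewhere. Subharmonicity under complex shifts is the idea behind Herman's bound on Lyapunov exponents \cite{Herman}. Melin and Sj\"ostrand \cite{MS} used complex deformations of phase space, and convexity along them, to study upper bounds on semiclassical determinants. Our upper bound ends with the Berezin--Lieb inequality \cite{Berezin}, \cite{Lieb}, and the Appendix uses the Lipschitz truncation of Acerbi and Fusco \cite{AF}. The choice of the shift and the two-sided bound that results from it are, to our knowledge, new.

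\section{Mathematical Preliminaries}
\subsection{Notation}
Inner products are linear in the first argument, $x^+=\max\{0,x\}$, and $\ln_+x=(\ln x)^+$. Integrals without limits extend over $\R^2$, and $|\Omega|$ is the measure of $\Omega\subset\R^2$. Points of $\C^2$ are written $\zeta=z+\i y$ with $z,y\in\R^2$, and $\partial_j=\partial/\partial\zeta_j$. The symbols $\nabla$ and $\nabla^2$ denote the gradient and the Laplacian on $\C^2=\R^4$; a subscript $z$ or $y$ restricts them to those variables. Jacobian matrices carry the Frobenius norm. Throughout, $\xi$ is a standard Gaussian vector in $\R^2$.

\subsection{Fundamental Concepts and Results}
The facts in the first three paragraphs are standard \cite{Folland}.

\subsubsection{Weyl correspondence}
We have
\begin{equation}\label{group}
 \W_\mu\W_{\mu'}=\e^{\i[\mu,\mu']/2}\W_{\mu+\mu'}
\end{equation}
and $\|\P\|_{\mathrm{HS}}=\|p\|_2=\|\hat p\|_2$. Both $\|\P\|$ and $\|p\|_\infty$ are at most $\|\hat p\|_1$. Multiplying $\P$ by some $\W_\mu$, or conjugating it by a dilation, changes neither the singular values nor the distribution of $|p|$. So we may assume that $\hat p$ is supported in the disc
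\[
 |\mu|\le s,\qquad s^2=\pi\Delta .
\]
Let $\mathcal B_s$ be the space of all $f\in L^2(\R^2)$ with $\hat f$ supported in this disc. For $f\in\mathcal B_s$ and $\alpha\ge0$, let $f^{[\alpha]}\in\mathcal B_s$ be the function with the transform $\e^{\alpha|\mu|^2/4}\hat f(\mu)$.

\subsubsection{Gaussian pulses}
Let $g(t)=\pi^{-1/4}\e^{-t^2/2}$ and $g_z=\W_zg$, so that $\langle g_z,g\rangle=\e^{-|z|^2/4}$. The map $(\V h)(z)=\langle h,g_z\rangle$ is an isometry from $L^2(\R)$ into $L^2(\R^2)$. For bounded $f$ put $\T_f=\V^*f\V$. Then
\begin{equation}\label{coh}
 \langle\T_fg_z,g_z\rangle=\E f(z+\xi),\qquad \tr\Y=\int\langle\Y g_z,g_z\rangle\,\d z
\end{equation}
for any operator $\Y\ge0$. If $p\in\mathcal B_s$, the function $q(z)=\langle\P g_z,g_z\rangle$ lies in $\mathcal B_s$, and
\begin{equation}\label{symbols}
 \P=\T_{p^{[1]}},\qquad p=q^{[1]} .
\end{equation}

Identify $(\tau,\nu)$ with $\tau+\i\nu$. The operator $\ann=t+\d/\d t$ satisfies $\ann g_\gamma=\gamma g_\gamma$ and $\ann\ann^*-\ann^*\ann=2$. The eigenvalues of $(\ann-\gamma)^*(\ann-\gamma)$ are $0,2,4,\ldots$, with ground state $g_\gamma$. Hence every unit vector $b$ in the domain of $\ann$ satisfies
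\begin{equation}\label{osc}
 \begin{split}
 \|(\ann-\gamma)^*b\|^2&=2+\|(\ann-\gamma)b\|^2,\\
 \min_{|c|=1}\|b-cg_\gamma\|&\le\|(\ann-\gamma)b\| .
 \end{split}
\end{equation}

\subsubsection{Complex shifts}
Every $f\in\mathcal B_s$ extends to an entire function on $\C^2$ with $\|f(\cdot+\i y)\|_2\le\e^{s|y|}\|f\|_2$. Let $\P_\zeta$ be the operator with the symbol $p(\cdot+\zeta)$. It is an entire function of $\zeta$, and
\begin{equation}\label{shift}
 \P_{z+\i y}=\W_z^*\P_{\i y}\W_z,\qquad \|\P_{\i y}\|_{\mathrm{HS}}\le\e^{s|y|}\|\P\|_{\mathrm{HS}} .
\end{equation}
Define
\[
 v(\zeta)=\P_\zeta g=\int\hat p(\mu)\e^{\i[\mu,\zeta]}g_\mu\,\d\mu .
\]
Then $\|v(z+\i y)\|=\|\P_{\i y}g_z\|$, and the integral representation gives
\begin{equation}\label{av}
 \ann v=(\partial_1+\i\partial_2)v .
\end{equation}
By the Riemann--Lebesgue lemma, $v(z+\i y)$ and $f^{[\alpha]}(z+\i y)$ tend to zero as $|z|\to\infty$, locally uniformly in $y$ and $\alpha$.

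\subsubsection{Plurisubharmonic functions}
We use the following facts \cite{Hormander}. The logarithm of the norm of an entire function with values in a Banach space is plurisubharmonic (psh). A convex nondecreasing function of a psh function is psh. If functions have psh logarithms, then so does their average. A psh function has a nonnegative Laplacian, and it is convex if it depends only on the imaginary parts of its variables. A real parameter $\ell$, which will be a logarithmic SNR, is regarded as the imaginary part of a third complex variable.

\subsubsection{Maximal function}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\R^2$. There is an absolute constant $c_1\ge1$ such that
\begin{gather}
 |\{\mathcal Mf>\delta\}|\le c_1\|f\|_1/\delta,\label{weak}\\
 |\gamma(z)-\gamma(z')|\le c_1|z-z'|\big(\mathcal M|\nabla_z\gamma|(z)+\mathcal M|\nabla_z\gamma|(z')\big)\label{hajlasz}
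\end{gather}
for all $f\in L^1$, $\delta>0$, $C^1$ maps $\gamma:\R^2\to\R^2$, and points $z,z'$; see \cite{Stein}, \cite{BH}.

\section{Channel Model and Discretization}
The channel maps a real input signal $f$ of average energy at most $S$ to
\begin{equation}\label{channel}
 (\P f)(t)+n(t),\qquad t\in\R .
\end{equation}
The filter $\P\ne0$ has a real kernel and is known at both ends. The noise $n$ is white and Gaussian with two-sided power spectral density $\theta^2$. Let $\lambda_0\ge\lambda_1\ge\ldots$ be the eigenvalues of $\P^*\P$. Expansion in the singular functions of $\P$ gives parallel Gaussian channels with the noise variances $\theta^2/\lambda_k$. The capacity in nats per transmission is therefore \cite{Gallager}, \cite[Secs.~III, V]{Ham}
\begin{equation}\label{Cexact}
 C(S)=\frac12\sum_k\ln_+\frac{\Lambda\lambda_k}{\theta^2},\qquad S=\sum_k\Big(\Lambda-\frac{\theta^2}{\lambda_k}\Big)^+ .
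\end{equation}
Put $F_{\mathrm c}(x)=\ln x-1+1/x$ for $x\ge1$ and $F_{\mathrm c}(x)=0$ otherwise. Since $F_{\mathrm c}(x)=\max_{a\ge0}\{\ln(1+ax)-a\}$, the dual form of \eqref{Cexact} is
\begin{equation}\label{dual}
 2C(S)=\inf_{\Lambda>0}\Big\{\sum_kF_{\mathrm c}(\Lambda\lambda_k/\theta^2)+S/\Lambda\Big\}.
\end{equation}

\section{A Szeg\H{o} Theorem for Filters of Finite Spread}
In this section the kernel of $\P$ may be complex, and $p\in\mathcal B_s$. We begin with the choice of a complex shift.

\begin{definition}
A function $\Psi(y,\ell)\ge0$ on $\R^2\times\R$ is \emph{admissible} if it is convex and is bounded on each set $\{\ell+2s|y|\le\mathrm{const}\}$.
\end{definition}
One example is
\begin{align*}
 \Psi_{\P}(y,\ell)&=\tr\ln_+(\e^\ell\P_{\i y}^*\P_{\i y})\\
 &=\max_{n\ge0}\big\{n\ell+\ln\|{\wedge^n}\P_{\i y}\|^2\big\}.
\end{align*}
Indeed, $\ln\|{\wedge^n}\P_\zeta\|$ is psh and by \eqref{shift} depends on $y$ only, while $\Psi_{\P}\le\e^{\ell+2s|y|}\|\P\|_{\mathrm{HS}}^2$. Other examples are the integrals
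\begin{equation}\label{PsiG}
 \Psi(y,\ell)=\int G(z+\i y,\ell)\,\d z
\end{equation}
of psh functions $G\ge0$, whenever they are continuous and $O(\e^{\ell+2s|y|})$.

\begin{lemma}\label{good}
Let $\Psi$ be admissible, $\epsilon>0$, and $\ell_*\in\R$. The function $y\mapsto\Psi(y,\ell_*-\epsilon|y|^2)$ attains its maximum over $\R^2$ at a point $y_0$ with $|y_0|\le s/\epsilon$. Put $\ell_0=\ell_*-\epsilon|y_0|^2$.

(a) Every admissible function $\Psi'$ satisfies
\[
 \Psi'(0,\ell_*-3s^2/\epsilon)\le\Psi'(y_0,\ell_0)\le\Psi'(0,\ell_*+s^2/\epsilon).
\]

(b) Let $\Psi$ have the form \eqref{PsiG}, where $G$ is smooth and decays rapidly in $z$ together with its derivatives, locally uniformly in $(y,\ell)$. For any function of $(\zeta,\ell)$, let a tilde denote the substitution
\begin{equation}\label{tilde}
 \ell=\ell_0-2\epsilon\,y_0\cdot(y-y_0).
\end{equation}
Then, at $y=y_0$ and $\ell=\ell_0$,
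\[
 \int\nabla^2\tilde G\,\d z\le4\epsilon\int\partial_\ell G\,\d z .
\]
\end{lemma}
\begin{IEEEproof}
Let $\ell-\ell'\ge2s|y-y'|$. On the half-line from $(y,\ell)$ through $(y',\ell')$, an admissible function is convex and bounded, hence nonincreasing. Thus
\begin{equation}\label{mono}
 \Psi(y',\ell')\le\Psi(y,\ell)\quad\text{if }\ell-\ell'\ge2s|y-y'| .
\end{equation}
If $|y'|>s/\epsilon$ and $y=(s/\epsilon)y'/|y'|$, then $\epsilon|y'|^2-\epsilon|y|^2\ge2s|y-y'|$. By \eqref{mono}, the maximum over the disc $|y|\le s/\epsilon$ is therefore a global maximum.

Part (a) follows from \eqref{mono} and $|y_0|\le s/\epsilon$. For (b), note that $\ell_*-\epsilon|y|^2$ equals the right side of \eqref{tilde} minus $\epsilon|y-y_0|^2$. The Laplacian in $y$ of the maximized function at $y_0$ is thus $\int(\nabla_y^2\tilde G-4\epsilon\,\partial_\ell G)\,\d z$, and it is nonpositive. Finally, $\int\nabla_z^2\tilde G\,\d z=0$.
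\end{IEEEproof}

The next lemma will let us pass between the three symbols in \eqref{symbols}.

\begin{lemma}\label{heat}
Let $f\in\mathcal B_s$, $0<\epsilon\le1$, and $\eta_1=3\epsilon+5s^2/\epsilon$. Then
\[
 \int\ln\E\max\{1,|f^{[1]}(z+\xi)|^2\}\,\d z\le\e^{2\epsilon}\int\ln_+(\e^{\eta_1}|f|^2)\,\d z .
\]
\end{lemma}
\begin{IEEEproof}
Let $B(x)$ be the average of $\max\{1,\e^{x+\vartheta}\}$ over $\vartheta$ with respect to a smooth probability density supported in $[0,\epsilon]$. Then $B$ is smooth, $\ln B$ is convex, and
\[
 x^+\le\ln B(x)\le(x+\epsilon)^+,\qquad 0\le B'\le\min\{B,B''\}.
\]
Put $c=2\epsilon+s^2$. For $0\le\alpha\le1$ define
\begin{gather*}
 u=\ell-c\alpha+\ln|f^{[\alpha]}(\zeta)|^2,\qquad m=B(u),\\
 M(\alpha,\zeta,\ell)=\E\,m(\alpha,\zeta+\sqrt\alpha\,\xi,\ell),\qquad U=\ln M .
\end{gather*}
The function $m-1$ is smooth and has compact support in $z$, locally uniformly in the other variables. This justifies all differentiations below. For each $\alpha$, the function $U\ge0$ is psh in $(\zeta,\ell)$, and $0\le\partial_\ell U\le1$. Moreover,
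\[
 \int(U+U^2/2)\,\d z\le\int(M-1)\,\d z=O(\e^{\ell+2s|y|}).
\]

Apply Lemma~\ref{good} with $\ell_*=c+3s^2/\epsilon$ and
\[
 G=\int_0^1\e^{-2\epsilon\alpha}(U+U^2/2)\,\d\alpha .
\]
From now on everything is evaluated at $y=y_0$ and $\ell=\ell_0$. Put
\[
 A(\alpha)=\int U\,\d z,\qquad D(\alpha)=\int(\nabla^2\tilde U+|\nabla\tilde U|^2)\,\d z .
\]
Since $U\ge0$, $\nabla^2\tilde U\ge0$, and $\partial_\ell U\le1$, part (b) of the lemma gives
\begin{equation}\label{Dbound}
 \int_0^1\!\e^{-2\epsilon\alpha}D\,\d\alpha\le4\epsilon\int_0^1\!\e^{-2\epsilon\alpha}\Big(A+\int\partial_\ell U\,\d z\Big)\d\alpha .
\end{equation}

Next we differentiate in $\alpha$. Near a zero of $f^{[\alpha]}$ we have $m\equiv1$. Elsewhere $u$ is harmonic in $\zeta$, so $\nabla^2\tilde m=B''|\nabla\tilde u|^2$. From $\partial_\alpha f^{[\alpha]}=-\frac14(\partial_1^2+\partial_2^2)f^{[\alpha]}$ and the Cauchy--Riemann equations we obtain
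\[
 \partial_\alpha u=-c-\tfrac14\nabla_z^2u-\tfrac18|\nabla_zu|^2+\tfrac18|\nabla_yu|^2 .
\]
As $|2\epsilon y_0|\le2s$, we have $|\nabla_yu|^2\le2|\nabla_y\tilde u|^2+8s^2$. Also $\nabla_zu=\nabla_z\tilde u$ and $\nabla_z^2m=B'\nabla_z^2u+B''|\nabla_zu|^2$. Using $0\le B'\le B''$, we find
\[
 \partial_\alpha m\le-\tfrac14\nabla_z^2m+\tfrac14\nabla^2\tilde m-2\epsilon\,\partial_\ell m .
\]
The Gaussian average adds the term $\frac12\nabla_z^2M$, so
\[
 \partial_\alpha M\le\tfrac14\nabla_z^2M+\tfrac14\nabla^2\tilde M-2\epsilon\,\partial_\ell M .
\]
Divide by $M$ and integrate over $z$. We have $\int M^{-1}\nabla^2\tilde M\,\d z=D$ and $\int M^{-1}\nabla_z^2M\,\d z=\int|\nabla_zU|^2\,\d z\le D$. Hence
\[
 A'\le\tfrac12D-2\epsilon\int\partial_\ell U\,\d z .
\]
With \eqref{Dbound} this gives $\int_0^1\e^{-2\epsilon\alpha}(A'-2\epsilon A)\,\d\alpha\le0$, that is, $A(1)\le\e^{2\epsilon}A(0)$.

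Finally, apply Lemma~\ref{good}(a) to $\int U\,\d z$ at $\alpha=1$ and at $\alpha=0$. This yields
\[
 \int U(1,z,c)\,\d z\le\e^{2\epsilon}\int U(0,z,c+4s^2/\epsilon)\,\d z .
\]
The bounds on $\ln B$ complete the proof.
\end{IEEEproof}

Two more tools are needed for the lower bound. The first is a stable form of Jensen's inequality.

\begin{lemma}\label{jensen}
Let $\Y\ge0$ be a bounded operator, $b$ and $b'$ unit vectors, and $m\ge0$. If $\langle\e^{m-\Y}b,b\rangle\le1$, then
\[
 \langle\Y b',b'\rangle\ge m-(2+m)\|b-b'\|^2 .
\]
\end{lemma}
\begin{IEEEproof}
Put $c=2+m$. For $x\le m$, consider the Hermitian form
\[
 (\e^x-1)|\beta|^2-x|\beta'|^2+c|\beta-\beta'|^2,\qquad\beta,\beta'\in\C .
\]
It has positive diagonal entries and the determinant $c(\e^x-1-x)-x(\e^x-1)$. For $0\le x\le m$ the determinant is at least $2(\e^x-1-x)-x^2\ge0$. For $x\le0$ it is at least $(2-x)\e^x-2-x$, a decreasing function that vanishes at $0$. So the form is nonnegative. By the spectral theorem for $m-\Y$,
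\[
 \langle(\e^{m-\Y}-1)b,b\rangle-\langle(m-\Y)b',b'\rangle+c\|b-b'\|^2\ge0 .
\]
The first term is nonpositive by assumption.
\end{IEEEproof}

The second tool says that a displacement with a small gradient, on average, loses little area.

\begin{lemma}\label{transport}
There is an absolute constant $K_0\ge1$ with the following property. Let $L\ge0$ be smooth and compactly supported on $\R^2$, and let $\gamma$ be a smooth vector field on a neighborhood of its support. Let $h,E\ge0$ be Borel functions with
\[
 h(z+\gamma(z))\ge L(z)-E(z)\quad\text{whenever }L(z)>0 .
\]
Put $\Gamma=\min\{|\nabla_z\gamma|,|\nabla_z\gamma|^2\}$. Then
\[
 \int h\,\d z\ge\int L\,\d z-K_0\int\big(E+L\Gamma+|\gamma||\nabla_zL|\big)\,\d z .
\]
\end{lemma}
\begin{IEEEproof}See the Appendix.\end{IEEEproof}

\begin{lemma}\label{lower}
Let $K_1=20K_0$, $0<\epsilon\le1/(2K_1)$, and $\eta_2=8K_1\epsilon+4s^2/\epsilon$. Then
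\[
 \tr\ln_+(\P^*\P)\ge(1-K_1\epsilon)\int\ln_+\big(\e^{-\eta_2}\|\P g_z\|^2\big)\,\d z .
\]
\end{lemma}
\begin{IEEEproof}
First, we show that the Laplacian of $\ln\|v\|^2$ measures how far $v$ is from a Gaussian pulse. Where $v\ne0$, put $u=\ell+\ln\|v\|^2$ and $b=v/\|v\|$. Let $b_j$ be the component of $\partial_jv/\|v\|$ orthogonal to $b$. Differentiation gives
\[
 \partial_ju=\frac{\langle\partial_jv,v\rangle}{\|v\|^2},\qquad
 \kappa:=\|b_1\|^2+\|b_2\|^2=\tfrac14\nabla^2u .
\]
By \eqref{av},
\begin{equation}\label{gamma}
 \gamma:=\langle\ann b,b\rangle=(\partial_1+\i\partial_2)u,\qquad(\ann-\gamma)b=b_1+\i b_2 .
\end{equation}
Thus $\|(\ann-\gamma)b\|^2\le2\kappa$, and \eqref{osc} yields
\begin{equation}\label{close}
 \min_{|c|=1}\|b-cg_\gamma\|^2\le2\kappa .
\end{equation}
Now differentiate $\langle(\ann-\gamma)v,v\rangle=0$ in the real variable $z_j$. Both $(\ann-\gamma)b$ and $(\ann-\gamma)^*b$ are orthogonal to $b$, so
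\[
 \partial\gamma/\partial z_j=\langle b_j,(\ann-\gamma)^*b\rangle+\langle(\ann-\gamma)b,b_j\rangle .
\]
By \eqref{osc}, $|\nabla_z\gamma|\le3\sqrt{\kappa(1+\kappa)}$. Therefore
\begin{equation}\label{gradgamma}
 \min\{|\nabla_z\gamma|,|\nabla_z\gamma|^2\}\le18\kappa .
\end{equation}

Second, we choose the shift. Put $\delta=4K_1\epsilon$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\delta]$ and to $1$ on $[2\delta,\infty)$. Put $w(x)=(2+x)\chi(x)$. Apply Lemma~\ref{good} with $\ell_*=-s^2/\epsilon$ and $G=\int_{-\infty}^uw(x)\,\d x$. This function is psh and smooth, and it has locally uniformly compact support in $z$. The admissibility bound follows from $G=O(\e^u)$ and $\int\|v(z+\i y)\|^2\,\d z=\|\P_{\i y}\|^2_{\mathrm{HS}}$.

From now on $y=y_0$ and $\ell=\ell_0$. Put
\[
 \H=\e^{\ell_0/2}\P_{\i y_0},\qquad m(z)=\tilde u(z+\i y_0)=\ln\|\H g_z\|^2 .
\]
Lemma~\ref{good}(b) reads
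\begin{equation}\label{energy}
 \int\big(4w(m)\kappa+w'(m)|\nabla\tilde u|^2\big)\,\d z\le4\epsilon\int w(m)\,\d z .
\end{equation}
The vector field $\gamma'=(\partial_1+\i\partial_2)\tilde u$ satisfies $|\gamma'|\le|\nabla\tilde u|$. By \eqref{tilde} and \eqref{gamma}, the difference $\gamma_0=\gamma-\gamma'$ is constant.

Third, let $\Y=\ln_+(\H\H^*)$ and $h(z)=\langle\Y g_{z+\gamma_0},g_{z+\gamma_0}\rangle\ge0$. Then $\int h\,\d z=\tr\Y$ by \eqref{coh}. The singular value decomposition shows that $\H^*\e^{-\Y}\H\le\I$. By \eqref{shift}, $\H g_z=\e^{m/2}\W_zb$. Hence
\[
 \langle\e^{m-\Y}\W_zb,\W_zb\rangle\le1 .
\]
By \eqref{close} and \eqref{group}, $\W_zb$ lies within distance $\sqrt{2\kappa}$ of a unimodular multiple of $g_{z+\gamma}$. So Lemma~\ref{jensen} gives $h(z+\gamma'(z))\ge m-2(2+m)\kappa$ wherever $m\ge0$. Since $h\ge0$ and $0\le\chi\le1$, we obtain
\[
 h(z+\gamma'(z))\ge L-2w(m)\kappa,\qquad L:=m\chi(m),
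\]
wherever $L>0$. The function $L\ge0$ is smooth with compact support. It satisfies $L\le w(m)$ and $|\nabla_zL|\le w'(m)|\nabla\tilde u|$. Lemma~\ref{transport}, \eqref{gradgamma}, and \eqref{energy} now give
\begin{align*}
 \tr\Y&\ge\int L\,\d z-K_0\int\big(20w(m)\kappa+w'(m)|\nabla\tilde u|^2\big)\,\d z\\
 &\ge\int\chi(m)\big(m-K_1\epsilon(2+m)\big)\,\d z\\
 &\ge(1-K_1\epsilon)\int(m-2\delta)^+\,\d z .
\end{align*}
The last step uses $2K_1\epsilon\le(1-K_1\epsilon)\delta$.

It remains to undo the shift by Lemma~\ref{good}(a). On the left, $\tr\Y=\Psi_{\P}(y_0,\ell_0)\le\Psi_{\P}(0,0)=\tr\ln_+(\P^*\P)$. On the right, the admissible function $\int(u-2\delta)^+\,\d z$ is at least its value at $(y,\ell)=(0,-4s^2/\epsilon)$, which is the integral in the statement.
\end{IEEEproof}

\begin{theorem}[Szeg\H{o} Theorem]\label{Szego}
There is an absolute constant $K$ with the following property. Let $\P$ be an HS operator of spread at most $\Delta$ with the Weyl symbol $p$, and let $\lambda_k$ be the eigenvalues of $\P^*\P$. Let $0<\epsilon\le1$ and
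\begin{equation}\label{eta}
 \eta=K(\epsilon+\Delta/\epsilon).
\end{equation}
If $F\ge0$ is continuous on $[0,\infty)$, $F(0)=0$, and $F(\e^x)$ is convex in $x$, then
\begin{equation}\label{main}
 \e^{-\epsilon}\!\int\! F(\e^{-\eta}|p|^2)\,\d z\le\sum_kF(\lambda_k)\le\e^{\epsilon}\!\int\! F(\e^{\eta}|p|^2)\,\d z .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Such an $F$ has the form $F(x)=\int_0^\infty\ln_+(x/c)\,\d\pi(c)$ with a positive measure $\pi$. As $\P$ may be multiplied by constants, it suffices to treat $F=\ln_+$. We use the lemmas with $\epsilon'=\epsilon/(2K_1+2)$ in place of $\epsilon$. Then $\eta_1+\eta_2\le\eta$ for a suitable absolute constant $K$.

For the upper bound put $f=(|p^{[1]}|^2-1)^+$. By \eqref{symbols} and $\V\V^*\le\I$,
\[
 \P^*\P\le\T_{|p^{[1]}|^2}\le\I+\T_f .
\]
The min--max principle, \eqref{coh}, and Jensen's inequality give
\[
 \tr\ln_+(\P^*\P)\le\tr\ln(\I+\T_f)\le\int\ln\big(1+\E f(z+\xi)\big)\,\d z .
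\]
By Lemma~\ref{heat} applied to $p$, the last integral is at most $\e^{2\epsilon'}\int\ln_+(\e^{\eta_1}|p|^2)\,\d z$.

For the lower bound, Jensen's inequality shows that the left side in Lemma~\ref{heat} is at least $\int\ln_+|f^{[1]}|^2\,\d z$. Apply this to the function $\e^{-(\eta_1+\eta_2)/2}q$. Since $q^{[1]}=p$ and $|q(z)|\le\|\P g_z\|$, we obtain
\[
 \int\ln_+(\e^{-\eta_1-\eta_2}|p|^2)\,\d z\le\e^{2\epsilon'}\!\int\ln_+(\e^{-\eta_2}\|\P g_z\|^2)\,\d z .
\]
Now use Lemma~\ref{lower} and $1-K_1\epsilon'\ge\e^{-2K_1\epsilon'}$.
\end{IEEEproof}

\begin{remark}
The choice $F(x)=x^{\varrho/2}$ shows that, for every $\varrho>0$, the operator $\P$ lies in the Schatten class of order $\varrho$ if and only if $p\in L^\varrho$. For $\varrho\ge1$ this equivalence is known \cite{MV}, \cite{Muller}, \cite{Samuelsen}.
\end{remark}

\begin{remark}\label{tails}
Only the part of $\hat p$ above the noise floor needs to have bounded support. Suppose that the part of $\hat p$ outside a rectangle of measure $\Delta$ has $L^1$ norm at most $\delta\e^{-\eta/2}$, where $\delta\le1/4$. Discarding it changes each singular value, and each value of $|p|$, by at most that amount. Since $\ln_+(x+\delta)\le\ln_+(x/(1-\delta))$ for $x\ge0$, \eqref{main} remains true for $F=\ln_+$ with $\eta+O(\delta)$ in place of $\eta$.
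\end{remark}

\section{Waterfilling Theorem for the Capacity of Linear Time-Varying Channels}
\subsection{Waterfilling in the Time--Frequency Plane}
Define $\Cwf(S)$ and its water level $\Lambda'$ by
\begin{equation}\label{Cwf}
 \Cwf(S)=\frac12\int\ln_+\frac{\Lambda'|p|^2}{\theta^2}\,\d z,\quad
 S=\int\Big(\Lambda'-\frac{\theta^2}{|p|^2}\Big)^+\d z .
\end{equation}
This is the waterfilling formula of \cite[Th.~2]{Ham}, written for the measure $\d z$.

\begin{theorem}\label{WFT1}
Let the filter of the channel \eqref{channel} have spread at most $\Delta$. Let $0<\epsilon\le1$, and let $\eta$ be given by \eqref{eta}. Then, for all $S>0$ and $\theta^2>0$,
\[
 \e^{-\epsilon}\Cwf(\e^{-\eta}S)\le C(S)\le\e^{\epsilon}\Cwf(\e^{\eta}S).
\]
\end{theorem}
\begin{IEEEproof}
The dual form \eqref{dual} holds for $\Cwf$ as well, with the sum replaced by $\int F_{\mathrm c}(\Lambda|p|^2/\theta^2)\,\d z$. The function $F_{\mathrm c}(\e^x)$ has the nondecreasing derivative $(1-\e^{-x})^+$, so Theorem~\ref{Szego} applies. Insert \eqref{main} into \eqref{dual} and rescale $\Lambda$ by $\e^{\pm\eta}$. This gives
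\[
 \e^{-\epsilon}\Cwf(\e^{\epsilon-\eta}S)\le C(S)\le\e^{\epsilon}\Cwf(\e^{\eta-\epsilon}S).
\]
The claim follows because $\Cwf$ is increasing.
\end{IEEEproof}

Let $\mathcal N$ be the larger of the number of active subchannels in \eqref{Cexact} and the area under water in \eqref{Cwf}. Let $\bar c=\max\{C(S),\Cwf(S)\}/\mathcal N$ be the rate per dimension. Note that $\bar c\le\frac12\ln\SNR$, where $\SNR=\max\{\Lambda\lambda_0,\Lambda'\|p\|_\infty^2\}/\theta^2$.

\begin{corollary}\label{cor}
For every filter of spread at most $\Delta$ and every $S>0$,
\[
 \frac{|C(S)-\Cwf(S)|}{\mathcal N}\le(K+1)\sqrt{\Delta(1+\bar c)} .
\]
\end{corollary}
\begin{IEEEproof}
The claim is trivial if $\Delta>1+\bar c$. Otherwise take $\epsilon=\sqrt{\Delta/(1+\bar c)}$. By Theorem~\ref{WFT1}, each of the two capacities at energy $S$ is at least $\e^{-\epsilon}$ times the other at energy $\e^{-\eta}S$. Scaling an energy allocation by $\e^{-\eta}$ costs at most $\eta/2$ nats per active dimension. Hence $|C-\Cwf|/\mathcal N\le\epsilon\bar c+\eta/2$.
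\end{IEEEproof}

\begin{example}
Theorem~\ref{Szego} holds for each realization of a random filter, so it can be averaged. Let $p_0(z)$ be the transfer function of a complex baseband channel with stationary uncorrelated Rayleigh scattering \cite{Bello} and a compactly supported scattering function. Confine it to a time--frequency region by a Schwartz window $\phi$ with compactly supported $\hat\phi$. Let $\Delta$ bound the spread of $p=\phi p_0$. With a white Gaussian input at SNR $\rho$, the mutual information $\E\ln\det(\I+\rho\P^*\P)$ lies between the two numbers
\[
 \e^{\pm\epsilon}\int\E\ln\big(1+\e^{\pm\eta}\rho\,|\phi(z)|^2|p_0(0)|^2\big)\,\d z .
\]
These are flat-fading expressions, whatever the shape of the scattering function.
\end{example}

\subsection{Comparison with Earlier Work}
Gallager's theorem \cite[Th.~8.5.1]{Gallager} is an exact formula for time-invariant filters at all SNRs. Theorem~\ref{WFT1} extends it to time-varying filters with a controlled loss, and the next section but one shows that a loss must occur.

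For the symbols $p(z/r)$ of \cite{Ham}, Remark~\ref{tails} applies with $\Delta=O(1/r)$, $\epsilon=r^{-1/2}$, and $\delta\to0$. It gives the Szeg\H{o} limit for $\ln_+$ that is used there, and it needs only $\hat p\in L^1\cap L^2$.

If $\hat p$ has compact support, the spread of $p(z/r)$ is of order $r^{-2}$. Corollary~\ref{cor} then says that the error per dimension is small once $r^2$ is large compared with $1+\ln\SNR$. So the required spreading factor depends on the SNR, which the lower bound suggested in \cite[Sec.~VII]{Ham} does not.

\section{Reverse Waterfilling Theorem for Nonstationary Sources}
Let $X(t)$ be any real zero-mean Gaussian process of finite mean energy. Its covariance operator $\boldsymbol R$ is of trace class, with eigenvalues $\sigma_k^2$. The Weyl symbol of $\boldsymbol R$ is $2\pi\Phi$, where $\Phi$ is the Wigner--Ville spectrum of $X$ \cite[Sec.~VI-A]{Ham}. We assume that $\boldsymbol R$ has spread at most $\Delta$. By \eqref{group}, this covers the white noise response of every filter of spread at most $\Delta/4$.

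Let $R(D)$ be the rate distortion function of $X$ for squared error, in nats per realization. The spectrum $\Phi$ may take negative values, so we use its modulus. Define
\begin{align*}
 \Rwf(D)&=\frac12\int\ln_+\frac{2\pi|\Phi|}{\Lambda}\,\d z,\\
 D&=\int\min\{\Lambda,2\pi|\Phi|\}\,\d z,
\end{align*}
with $\Rwf(D)=0$ for $D\ge\int2\pi|\Phi|\,\d z$. The last integral is finite by Theorem~\ref{Szego}.

\begin{theorem}\label{WFT2}
Let $0<\epsilon\le1$, and let $\eta$ be given by \eqref{eta}. Then, for all $D>0$,
\[
 \e^{-\epsilon}\Rwf(\e^{\eta+\epsilon}D)\le R(D)\le\e^{\epsilon}\Rwf(\e^{-\eta-\epsilon}D).
\]
\end{theorem}
\begin{IEEEproof}
Put $F_{\mathrm s}(x)=x$ for $x\le1$ and $F_{\mathrm s}(x)=1+\ln x$ otherwise. The dual form of reverse waterfilling on the variances $\sigma_k^2$ \cite{Berger} is
\[
 2R(D)=\sup_{\Lambda>0}\Big\{\sum_kF_{\mathrm s}(\sigma_k^2/\Lambda)-D/\Lambda\Big\}.
\]
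The same formula gives $2\Rwf(D)$ when the sum is replaced by $\int F_{\mathrm s}(2\pi|\Phi|/\Lambda)\,\d z$. The function $F_{\mathrm s}(\e^x)$ is convex, and the $\sigma_k^2$ are the singular values of $\boldsymbol R$. Apply Theorem~\ref{Szego} to $\boldsymbol R$ with $F(x)=F_{\mathrm s}(\sqrt x/\Lambda)$, weaken $\eta/2$ to $\eta$, and rescale $\Lambda$.
\end{IEEEproof}

In \cite{Ham}, the part of the power spectral density is played by the principal term of the Wigner--Ville spectrum, in the limit $r\to\infty$. Theorem~\ref{WFT2} uses the spectrum itself and holds at every distortion.

\section{A Lower Bound for the Error}
\begin{theorem}\label{sharp}
Let $c_0=10^{-5}$, $\Delta>0$, and $0<\epsilon\le c_0\min\{1,\Delta\}$. There are a real HS filter of spread at most $\Delta$ and an energy $S$ such that, for $\theta^2=1$,
\[
 C(S)<\e^{-\epsilon}\,\Cwf\big(\e^{-c_0\Delta/\epsilon}S\big).
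\]
\end{theorem}
The construction uses two paths that take turns at being the stronger one. The transfer function benefits from the stronger path at every instant, but the determinant does not. The same mechanism determines the high-SNR offset of the two-tap channel with independent fading in \cite{Levy}. It produces exponentially small singular values, a phenomenon studied for another operator in \cite{HSV}.

\begin{IEEEproof}
Let $N$ be the largest even integer not exceeding $1/(60\epsilon)$, and let $n=\lfloor\Delta N/3\rfloor$. Then $N\ge1/(120\epsilon)$ and $n\ge\Delta/(720\epsilon)>60$. Put $\rho=\e^{4nN}$ and
\begin{gather*}
 a(t)=\big(2+\cos(2\pi t/N)\big)^n,\qquad b(t)=a(t+N/2),\\
 (\H f)(t)=a(t)f(t)+b(t)f(t-1).
\end{gather*}
The operator $\H=\sum_jc_j\W_{\mu_j}$ is a finite sum of shifts from the lattice $\mathbb Z\times(2\pi/N)\mathbb Z$. These shifts lie in a rectangle of measure $2n/N<\Delta$. The Weyl symbol of $\H$ is $h(t,\omega)=a(t)+b(t+\frac12)\e^{-\i\omega}$. Let $A\in[0,n]$ be the mean of $\ln a$ over a period.

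First, we estimate the mean of $\ln|h|^2$. By Jensen's formula in $\omega$, it equals the mean of $2\ln\max\{a(t),b(t+\frac12)\}$. This is $2A$ plus the mean of $|\ln a(t)-\ln b(t+\frac12)|$. The mean of $\cos x\,\ln(2+\cos x)$ is $2-\sqrt3$. Testing against $\cos(2\pi t/N)$ therefore gives
\begin{equation}\label{classical}
 \begin{split}
 \operatorname{mean}\ln|h|^2&\ge2A+n(2-\sqrt3)\big(1+\cos(\pi/N)\big)\\
 &\ge2A+n/4 .
 \end{split}
\end{equation}

Second, we estimate the singular values. Let $\H$ act on the sequences $x_k=f(t+k)$ with $x_{k+N}=\e^{\i\vartheta}x_k$. This defines an $N\times N$ matrix $M(t,\vartheta)$ with $\|M\|\le2\cdot3^n$. The products $\prod_{k=0}^{N-1}a(t+k)$ and $\prod_{k=0}^{N-1}b(t+k)$ have the same value $\Pi(t)\ge1$, so $|\det M|\le2\Pi(t)$. Now $\tr\ln_+(\rho M^*M)$ is the maximum over $k\le N$ of $\ln(\rho^k\|{\wedge^k}M\|^2)$. Since $\rho\ge(2\cdot3^n)^{2N}$, the terms with $k<N$ are at most $N\ln\rho$. Hence
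\[
 \tr\ln_+(\rho M^*M)\le N\ln\rho+\ln\big(4\Pi(t)^2\big).
\]
Let $\beta$ be the distribution of a uniformly chosen eigenvalue of $M^*M$, with $(t,\vartheta)$ uniform on $[0,N]\times[0,2\pi]$. Averaging the last inequality gives
\begin{equation}\label{quantum}
 \int_0^\infty\ln_+(\rho x)\,\d\beta(x)\le\ln\rho+2A+\ln2 .
\end{equation}
The averaged normalized trace of a lattice shift $\W_\mu$ in this matrix representation is zero unless $\mu=0$. Thus the $j$th moment $\beta_j$ of $\beta$ is the coefficient of the identity in $(\H^*\H)^j$.

Third, we pass to HS filters. Let $\Omega$ be the centered disc with $|\Omega|=1$. Let $\phi$ be the convolution of its indicator with a radial Schwartz probability density whose Fourier transform has compact support. Let $\P_r$ have the Weyl symbol $h(z)\phi(z/r)$, so that
\[
 \P_r=\sum_jc_j\int\hat\phi(\mu)\W_{\mu_j+\mu/r}\,\d\mu .
\]
The filter $\P_r$ has a real kernel, its norm is bounded in $r$, and its spread is at most $\Delta$ for large $r$.

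The trace of $(\P_r^*\P_r)^j$ is the value of its spreading function at the origin. Expand the product by \eqref{group}. For large $r$, the total shift can vanish only if its lattice part and its remaining part vanish separately. The phase then differs from that of the lattice shifts alone by $O(1/r)$. Hence
\[
 r^{-2}\tr(\P_r^*\P_r)^j\to\beta_j\int\phi^{2j}\,\d z\qquad(j\ge1).
\]
Approximate $x^{-1}\ln_+(\rho x)$ uniformly by polynomials, and use $\tr\P_r^*\P_r=O(r^2)$. This gives
\[
 r^{-2}\tr\ln_+(\rho\P_r^*\P_r)\to\int\!\int_0^\infty\ln_+(\rho\phi^2x)\,\d\beta(x)\,\d z .
\]
As the density defining $\phi$ is concentrated by dilation, $\phi$ tends to the indicator of $\Omega$ in $L^1$ and is eventually at least $1/3$ on $\Omega$. The last integral then tends to the left side of \eqref{quantum}, and $\int_\Omega\ln\phi\,\d z\to0$.

Fix a sufficiently concentrated density, then a sufficiently large $r$. Put $S=\rho r^2$ and $X=\ln\rho+2A+n/4\le6nN$. Taking $\Lambda=\rho$ in \eqref{dual} and using $F_{\mathrm c}\le\ln_+$, we get from \eqref{quantum}
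\begin{equation}\label{up}
 2C(S)\le r^2(X-n/4+2).
\end{equation}
Spreading the energy uniformly over $r\Omega$ and using \eqref{classical}, we get for every $\eta\ge0$
\begin{equation}\label{down}
 2\Cwf(\e^{-\eta}S)\ge r^2(X-\eta-1).
\end{equation}
For $\eta=c_0\Delta/\epsilon$ we have $\eta\le n/10$, and also $\epsilon X\le n/10$. Since $n>60$,
\[
 \e^{-\epsilon}(X-\eta-1)\ge X-n/5-1>X-n/4+2 .
\]
With \eqref{up} and \eqref{down}, this proves the theorem.
\end{IEEEproof}

In this construction the window has area $r^2$, and the input SNR $\rho$ satisfies $\ln\rho\asymp\Delta/\epsilon^2$. By \eqref{up} and \eqref{down} with $\eta=0$, waterfilling overestimates the capacity by at least $n/8-3/2$ nats per unit area. This is of order $\sqrt{\Delta\ln\rho}$, as in Corollary~\ref{cor}. For $\Delta\le1$ and $\epsilon=c_0\Delta$, the error is at least a fixed positive constant while $\ln\rho\asymp1/\Delta$, however small the spread.

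\section{Conclusion}
Waterfilling on the Weyl symbol gives the capacity of every LTV channel of finite spread, at every SNR, up to a relative error $\epsilon$ in rate and a change of order $\epsilon+\Delta/\epsilon$ in the logarithm of the energy. Reverse waterfilling on the Wigner--Ville spectrum does the same for Gaussian sources. The resulting error $\sqrt{\Delta\ln\SNR}$ per dimension is attained, up to a constant, when $\ln\SNR$ exceeds a fixed multiple of $\max\{\Delta,1/\Delta\}$.

Two questions remain. We have not determined the exact order of the error when $\Delta\ln\SNR$ is small. We have also made no attempt to optimize $K$, which numerical use of the bounds would require.

\appendix[Proof of Lemma \ref{transport}]
Here $\nabla=\nabla_z$, and $\lesssim$ denotes inequality up to an absolute constant. Put $\delta=1/(8c_1)$, $\psi(z)=z+\gamma(z)$, and
\[
 \mathcal G=\{L>0,\ |\nabla\gamma|<\delta\}.
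\]
On the open set $\mathcal G$, the Jacobian $J=1+\operatorname{div}\gamma+\det\nabla\gamma$ of $\psi$ lies in $[1/2,2]$.

For $x\in\R^2$ let $Z(x)=\mathcal G\cap\psi^{-1}(x)$. By hypothesis,
\[
 h(x)\ge\sup_{z\in Z(x)}L(z)-\sum_{z\in Z(x)}E(z),
\]
where an empty supremum is zero. Put $\mathcal G_l=\mathcal G\cap\{L>l\}$. Integrating over $x$ and using the area formula, we get
\begin{equation}\label{A1}
 \int h\,\d z\ge\int_0^\infty|\psi(\mathcal G_l)|\,\d l-2\int E\,\d z .
\end{equation}

Next we show that $\psi$ is injective on most of $\mathcal G_l$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$, with $|\chi'|\le3$. The field $\gamma_l=\chi(L/l)\gamma$, extended by zero, is smooth on $\R^2$ and agrees with $\gamma$ on $\mathcal G_l$. It satisfies $|\nabla\gamma_l|\le\delta+Q_l$, where
\[
 Q_l=|\nabla\gamma|\,1_{\{|\nabla\gamma|\ge\delta,\ L>l/2\}}+\frac3l\,|\gamma||\nabla L|\,1_{\{l/2<L<l\}} .
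\]
Let $\mathcal E_l=\{\mathcal MQ_l>\delta\}$. By \eqref{hajlasz}, $\gamma_l$ has Lipschitz constant at most $4c_1\delta=1/2$ outside $\mathcal E_l$. So $\psi$ is injective on $\mathcal G_l\setminus\mathcal E_l$, and \eqref{weak} gives
\begin{equation}\label{A2}
 \int_{\mathcal G_l}J\,\d z-|\psi(\mathcal G_l)|\le2|\mathcal E_l|\lesssim\int Q_l\,\d z .
\end{equation}
Where $|\nabla\gamma|\ge\delta$, we have $1+|\nabla\gamma|\lesssim\Gamma$. Therefore
\begin{equation}\label{A3}
 \int_0^\infty Q_l\,\d l\lesssim L\Gamma+|\gamma||\nabla L| .
\end{equation}

Finally, $\int_0^\infty\int_{\mathcal G_l}J\,\d z\,\d l=\int_{\mathcal G}LJ\,\d z$. On $\mathcal G$ we have $|J-1-\operatorname{div}\gamma|\le\Gamma$. On $\{L>0\}\setminus\mathcal G$ we have $|1+\operatorname{div}\gamma|\lesssim\Gamma$. Hence
\[
 \int L(1+\operatorname{div}\gamma)\,\d z-\int_{\mathcal G}LJ\,\d z\lesssim\int L\Gamma\,\d z .
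\]
Integration by parts gives $\int L\operatorname{div}\gamma\,\d z=-\int\gamma\cdot\nabla L\,\d z$. Combining this with \eqref{A1}--\eqref{A3} proves the lemma.\hfill$\blacksquare$

\end{document}
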